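\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Few Slopes and Polynomial Area Require Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar graph of bounded degree has a planar straight-line drawing with a
bounded number of slopes. It also has one on a grid of quadratic area. We prove
that the two guarantees cannot be combined, even approximately. There are
$n$-vertex planar graphs of maximum degree five for which every planar
straight-line grid drawing of area at most $n^C$ uses at least
$n^{\varepsilon}$ slopes, where $\varepsilon>0$ depends only on $C$. If the
number of slopes is bounded, the area is $2^{n^{\Omega(1)}}$. In both statements
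the slopes may be chosen freely for each graph. For slopes that are fixed in
advance, exponential area is needed already at degree four. One bend per edge
removes the dependence on $n$: we show that $2\Delta$ slopes and polynomial area
then suffice for every planar graph of maximum degree $\Delta$, improving the
previous bound of $\lceil 9\Delta/2\rceil+1$.
\end{abstract}

%=================================================================
\section{Motivation}
\label{sec:introduction}
%=================================================================

Schematic drawings, such as metro maps, are easy to read because their edges
follow few directions and rarely bend. To be of use they must also fit on a grid
of moderate size. A \emph{grid drawing} places all vertices and bends at integer
points, and its \emph{area} is that of its bounding box. Following Bekos,
Gronemann, Kaufmann and Krug~\cite{BGKK15}, we call a planar graph
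\emph{$\Delta$-planar} if no vertex has more than $\Delta$ neighbors.

For bendless drawings, each of the two goals is attainable on its own. Quadratic
area suffices for all planar graphs~\cite{FPP90,Schnyder90}, and
$2^{O(\Delta)}$ slopes suffice for all $\Delta$-planar graphs~\cite{KPP13}. The
first kind of drawing gives no control over the slopes, and the second may have
exponential area. With four slopes and one bend per edge, polynomial area is
known for 4-planar graphs and open for 5-planar graphs~\cite{BGKK15}. Recently,
Bekos, Katsanou, Kindermann and Pavlidi~\cite{BKKP26} asked in general how many
slopes polynomial area costs. They showed that $O(\Delta)$ slopes, chosen as a
function of $n$, are enough as soon as every edge may bend once. Their results
leave the bendless case untouched.

In this paper, we show that without bends the cost is not a function of the
degree at all. We give 5-planar graphs that need $n^{\Omega(1)}$ slopes on every
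grid of polynomial area, and super-polynomial area with any $n^{o(1)}$ slopes
(see Section~\ref{sec:5planar}). Allowing $n^{1-\eta}$ bends in total, for a
fixed $\eta>0$, does not change this. The obstruction is arithmetic: few slopes
force the areas of nested cycles to form a long increasing sequence of integers
with few distinct ratios, and we prove that such a sequence must grow quickly.
For a fixed set of slopes, a simpler argument gives an exponential bound for
4-planar graphs (see Section~\ref{sec:4planar}). On the positive side, we draw
every $\Delta$-planar graph in polynomial area with one bend per edge and
$2\Delta$ slopes (see Section~\ref{sec:onebend}). We do not settle the problems
on one-bend octilinear drawings that were posed in~\cite{BGKK15}.

%=================================================================
\section{Related Work}
\label{sec:relatedwork}
%=================================================================

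Dujmovi\'c et al.~\cite{DESW07} asked whether the number of slopes needed for a
planar straight-line drawing is bounded in terms of the maximum degree.
Jel\'inek et al.~\cite{JJ13} proved a bound of $O(\Delta^5)$ for planar partial
3-trees, and Keszegh et al.~\cite{KPP13} answered the question in general. For
3-planar graphs on at least five vertices, the four octilinear slopes
suffice~\cite{GLM18}, and polynomial area is attainable (see~\cite{BKKP26}).
Hoffmann~\cite{Hoffmann17} proved that minimizing the number of slopes is hard
for the existential theory of the reals, and derived consequences for drawings
with exactly the minimum number of slopes.

Nested cycles are the standard source of area lower bounds~\cite{FPP90}. The
result closest to ours is the trade-off between area and angular resolution of
Garg and Tamassia~\cite{GT94}: if no angle is small, the area may have to be
exponential. Section~\ref{sec:4planar} adapts this idea to degree four. It
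cannot bound the \emph{number} of slopes, because a few slopes that depend on
$n$ may be almost parallel. This is exactly how polynomial area is obtained
in~\cite{BKKP26}. To our knowledge, no lower bound growing with $n$ was known
for the number of slopes of bounded-degree planar graphs on grids of arbitrary
polynomial area.

For one bend per edge and unrestricted area, Keszegh et al.~\cite{KPP13} gave an
upper bound of $2\Delta$ slopes and a lower bound of $\frac34(\Delta-1)$.
Angelini et al.~\cite{ABLM19} showed that any $\Delta-1$ slopes suffice for
$\Delta\ge4$. The best bounds in polynomial area are $3\Delta-8$ for
triconnected graphs and $\lceil 9\Delta/2\rceil+1$ in general, both for
$\Delta\ge5$ and on an $O(\Delta n^2)\times O(\Delta n^3)$ grid~\cite{BKKP26}.
Our construction uses the $T$-shape representation of de Fraysseix et
al.~\cite{FMR94} and perturbs it as in~\cite{KPP13}. What we add is a choice of
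slopes and coordinates that puts all bends on a polynomial grid.

%=================================================================
\section{Preliminaries}
\label{sec:preliminaries}
%=================================================================

All drawings in this paper are planar. The \emph{height} of a positive rational
$x=p/q$ in lowest terms is $H(x)=\max\{p,q\}$. We use two facts:
\begin{equation}\label{eq:height}
H(x/y)\le H(x)H(y),\qquad\text{and}\qquad
|\ln x|\ge 1/H(x)\quad\text{if } x\neq1 .
\end{equation}
The second holds because $\ln(p/q)\ge(p-q)/p$ for $p>q$.

Our lower bounds hold for every choice of embedding, by the following notion.

\begin{definition}[Tower]
A \emph{tower} in a graph $G$ is a sequence $C_1,\ldots,C_t$ of vertex-disjoint
cycles such that, for every $j$, removing the vertices of $C_j$ leaves exactly
two components $A_j$ and $B_j$, where (i)~$A_j$ contains $C_1,\ldots,C_{j-1}$,
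(ii)~$B_j$ contains $C_{j+1},\ldots,C_t$, and (iii)~at least three vertices of
$C_j$ have neighbors in both $A_j$ and $B_j$.
\end{definition}

\begin{lemma}\label{lem:nested}
In every drawing of a graph with a tower $C_1,\ldots,C_t$, at least $t/2$
consecutive cycles of the tower are nested: listed in increasing or in
decreasing order of their indices, each lies in the interior of the next.
\end{lemma}
\begin{proof}
Each of $A_j$ and $B_j$ lies on one side of $C_j$. Suppose that they lie on the
same side. Delete the chords of $C_j$, put a new vertex on the other side, and
join it to three vertices as in (iii). Contracting $A_j$ and $B_j$ then exhibits
a $K_{3,3}$-minor in a planar graph, which is impossible. So exactly one of
$A_j$ and $B_j$ is inside $C_j$.

If $B_j$ is inside $C_j$ and $j<t$, then $C_{j+1}$ is inside $C_j$. Hence $C_j$,
and with it $A_{j+1}$, is outside $C_{j+1}$, so $B_{j+1}$ is inside $C_{j+1}$.
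The indices $j$ with $B_j$ inside $C_j$ therefore form a suffix of
$1,\ldots,t$, and their cycles are nested. In the remaining prefix, $A_j$ is
inside $C_j$, so these cycles are nested as well. One of the two parts has at
least $t/2$ cycles.
\end{proof}

In Section~\ref{sec:onebend} we use the \emph{canonical order} of de Fraysseix
et al.~\cite{FPP90}. The vertices of a plane triangulation can be numbered
$v_1,\ldots,v_N$, with $v_1,v_2,v_N$ on the outer face, so that the following
holds. The \emph{contour} is initially the path $v_1v_2$. For $i\ge3$, the
earlier neighbors of $v_i$ form a subpath $u_1,\ldots,u_q$ of the current
contour with $q\ge2$, and the next contour is obtained by replacing this subpath
with $u_1,v_i,u_q$.

%=================================================================
\section{Bendless Drawings of 5-Planar Graphs}
\label{sec:5planar}
%=================================================================

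In this section, we prove our main result. We first reduce it to a statement
about integer sequences. We then prove that statement, derive the lower bounds,
and examine how far they can be improved.

%-----------------------------------------------------------------
\subsection{The Graphs}
%-----------------------------------------------------------------

The graph $G_n$ has vertices $v_1,\ldots,v_n$. Its edges are the \emph{strip
edges} $v_iv_{i+1}$ and $v_iv_{i+2}$ for all $i$, and the \emph{links}
$v_iv_{i+5}$ for odd $i$, whenever both endpoints exist. The strip edges form a
chain of triangles, whose shape is determined by its slopes. The links force
this chain to wind into a spiral.

\begin{lemma}\label{lem:graph}
The graph $G_n$ is 5-planar. For $t=\lfloor(n-2)/6\rfloor$, the cycles
\[
C_j=v_{6j-5}\,v_{6j-3}\,v_{6j-1}\,v_{6j},\qquad j=1,\ldots,t,
\]
form a tower.
\end{lemma}
\begin{proof}
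Every vertex has at most four strip edges and at most one link. We draw $G_n$ on
the cylinder $(\mathbb R/5\mathbb Z)\times\mathbb R$. Place $v_i$ at $(i,i+1)$
if $i$ is odd, and at $(i,i-1)$ if $i$ is even. The strip edges run along the two
boundaries of the helical band $|y-x|\le1$ and zigzag between them. This band
does not overlap itself. For odd $i$, the link $v_iv_{i+5}$ is the vertical
segment from $(i,i+1)$ to $(i,i+4)$, which lies in the gap between two turns of
the band. No two edges cross, so $G_n$ is planar.

Let $i=6j-5$, so that $C_j=v_iv_{i+2}v_{i+4}v_{i+5}$ and $i+7\le n$. The sets
\[
A_j=\{v_1,\ldots,v_{i-1}\}\cup\{v_{i+1},v_{i+3}\}
\qquad\text{and}\qquad
B_j=\{v_{i+6},\ldots,v_n\}
\]
are connected by strip edges. No edge joins them, since a link that starts in
$A_j$ ends at index at most $i+3$. The vertices $v_{i+2}$, $v_{i+4}$ and
$v_{i+5}$ are all adjacent to $v_{i+3}\in A_j$. They are also adjacent to
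$v_{i+7}$, $v_{i+6}$ and $v_{i+6}$, respectively, which lie in $B_j$.
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $n$ be sufficiently large, and suppose that $G_n$ has a straight-line grid
drawing with $k$ slopes and area $A$. Then there are $m\ge n/13$ positive
integers $s_1<\cdots<s_m\le 2A$ whose consecutive ratios $s_{i+1}/s_i$ take at
most $k^{21}$ values.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:nested} and~\ref{lem:graph}, there are $m\ge n/13$
consecutive nested cycles. Let $s_1,\ldots,s_m$ be twice their areas, from the
innermost cycle to the outermost. These numbers increase strictly. They are
integers because the cycles are polygons with integer vertices, and they are at
most $2A$.

The cycles $C_j$ and $C_{j+1}$ lie among the twelve vertices
$v_{6j-5},\ldots,v_{6j+6}$, which span $21$ strip edges. Fix the slopes of these
edges. The first two of the twelve vertices are then determined up to a
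translation and a scaling by a nonzero real factor. Every triangle
$v_lv_{l+1}v_{l+2}$ is non-degenerate, so each further vertex is the
intersection of two non-parallel lines of known slope through the preceding two
vertices. Hence the $21$ slopes determine the ratio of the areas of $C_j$ and
$C_{j+1}$, by a rule that does not depend on $j$.
\end{proof}

%-----------------------------------------------------------------
\subsection{Integer Sequences with Few Ratios}
%-----------------------------------------------------------------

In a long sequence of polynomially bounded integers, many consecutive ratios are
close to $1$, so they have large height. If $s_{i+1}/s_i=p/q$ in lowest terms,
then $q$ divides $s_i$. Thus many terms have a large divisor that comes from a
short list. We would like to divide it out and repeat. However, the quotients
are no longer increasing, and their ratios may have small height. The next
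definition describes what survives the division.

\begin{definition}[Tame sequence]
Let $T>1$. A sequence $(w_1,a_1),\ldots,(w_m,a_m)$ of pairs of positive integers
is \emph{$(r,T)$-tame} if
\begin{enumerate}
\item[\textup{T-1:}] the products $t_i=w_ia_i$ increase strictly, and
$\ln(t_m/t_1)\le T^{-2}$,
\item[\textup{T-2:}] the numbers $w_i$ take at most $r$ values, and
\item[\textup{T-3:}] the ratios $a_{i+1}/a_i$ take at most $r$ values.
\end{enumerate}
The empty sequence is tame as well.
\end{definition}

\begin{lemma}\label{lem:descent}
Let $r\ge2$ and $j\ge0$ be integers. An $(r,T)$-tame sequence with $a_i<T^j$ for
all $i$ has length $m\le r^{8^j}$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ the sequence is empty, so let $j\ge1$ and
$m\ge1$. Call a pair of indices $i\le l$ \emph{short} if $H(a_l/a_i)<T$.

We claim that the ratio $a_l/a_i$ of a short pair is determined by $w_i$ and
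$w_l$. Let $(i,l)$ and $(i',l')$ be short pairs with $w_i=w_{i'}$ and
$w_l=w_{l'}$. Then
\[
x=\frac{a_l/a_i}{a_{l'}/a_{i'}}=\frac{t_l/t_i}{t_{l'}/t_{i'}} .
\]
The first expression gives $H(x)<T^2$. The second gives $|\ln x|\le T^{-2}$,
since by T-1 its numerator and its denominator both have logarithm in
$[0,T^{-2}]$. By~\eqref{eq:height} we get $x=1$, as claimed. In particular,
short pairs have at most $r^2$ different ratios.

Now we cut the sequence into blocks. Let $i_0=1$. Given $i_c$, let $i_{c+1}$ be
the first index $l>i_c$ for which $(i_c,l)$ is not short, if there is one. This
yields indices $i_0<\cdots<i_L$, which start $L+1$ blocks. Every index $l$ in
the block of $i_c$ forms a short pair $(i_c,l)$. If two indices of one block had
the same value of $w$, then by the claim they would have the same value of $a$,
and hence the same product. This contradicts T-1. So every block has at most $r$
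indices, and
\begin{equation}\label{eq:blocks}
m\le r(L+1).
\end{equation}

For $0\le c<L$, write $a_{i_{c+1}}/a_{i_c}=p_c/q_c$ in lowest terms. This
fraction is the ratio of the short pair $(i_c,i_{c+1}-1)$ times one of the
ratios in T-3. It therefore takes at most $r^3$ values. Define
\[
a'_c=\gcd(a_{i_c},a_{i_{c+1}})=\frac{a_{i_c}}{q_c}=\frac{a_{i_{c+1}}}{p_c},
\qquad w'_c=w_{i_c}\,q_c .
\]
Since $(i_c,i_{c+1})$ is not short, we have $\max\{p_c,q_c\}\ge T$, and so
$a'_c<T^{j-1}$. The products $w'_ca'_c=t_{i_c}$ form a subsequence of the old
products, so they satisfy T-1. The numbers $w'_c$ take at most $r^4$ values. The
ratios $a'_{c+1}/a'_c=p_c/q_{c+1}$ take at most $r^6$ values. Thus the pairs
$(w'_c,a'_c)$ form an $(r^6,T)$-tame sequence of length $L$, and by induction
$L\le r^{6\cdot8^{j-1}}$. With~\eqref{eq:blocks}, we obtain
$m\le 2r\cdot r^{6\cdot 8^{j-1}}\le r^{8^j}$.
\end{proof}

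\begin{lemma}\label{lem:ratios}
Let $s_1<\cdots<s_m\le N$ be $m\ge3$ positive integers whose consecutive ratios
take at most $r$ values, where $r\ge2$. Then
\[
\text{\textup{(i)}}\quad
\frac{\sqrt m}{2\ln N}\le r^{8^j}
\ \text{ for }\ j=\Big\lfloor\frac{4\ln N}{\ln m}\Big\rfloor+1,
\qquad\text{and}\qquad
\text{\textup{(ii)}}\quad m\le(1+\log_2N)^r .
\]
\end{lemma}
\begin{proof}
For (i), let $T=m^{1/4}$, so that $N<T^j$. The interval $[0,\ln N]$ is covered
by at most $2\sqrt m\ln N$ intervals of length $T^{-2}$. One of them contains at
least $\sqrt m/(2\ln N)$ of the numbers $\ln s_i$, and their indices are
consecutive. For these indices the pairs $(1,s_i)$ form an $(r,T)$-tame
sequence, so Lemma~\ref{lem:descent} applies.

For (ii), represent each $s_i$ by the vector of exponents in its prime
factorization. Consecutive vectors have at most $r$ different differences, so
all of them lie in an affine subspace of dimension at most $r$. A point of this
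subspace is determined by a fixed set of at most $r$ coordinates. Each
coordinate of our vectors is an integer between $0$ and $\log_2N$.
\end{proof}

%-----------------------------------------------------------------
\subsection{The Lower Bounds}
%-----------------------------------------------------------------

We can now state the main theorem.

\begin{theorem}\label{thm:main}
The $n$-vertex 5-planar graphs $G_n$ have the following properties.
\begin{enumerate}
\item[\textup{(a)}] For every $C\ge1$ and all sufficiently large $n$, every
planar straight-line grid drawing of $G_n$ with area at most $n^C$ uses at least
$n^{\varepsilon}$ slopes, where $\varepsilon=2^{-24C}$.
\item[\textup{(b)}] For all sufficiently large $n$, every planar straight-line
grid drawing of $G_n$ with $k$ slopes has area $A$ with
$\log_2A\ge(n/13)^{1/k^{21}}-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the drawing have $k$ slopes and area $A$. As $G_n$ contains a triangle,
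$k\ge3$. By Lemma~\ref{lem:sequence}, we may apply Lemma~\ref{lem:ratios} with
$m\ge n/13$, $r=k^{21}$ and any $N\ge2A$. Part~(ii) with $N=2A$ gives (b).

For (a), take $N=2n^C$. For large $n$ we have $4\ln N/\ln m\le5C$, so $j\le6C$.
We also have $\sqrt m/(2\ln N)\ge n^{1/3}$. Part~(i) yields
$n^{1/3}\le k^{21\cdot2^{18C}}$. Since $63\le2^{6C}$, it follows that
$k\ge n^{2^{-24C}}$.
\end{proof}

Note that $G_n$ does have straight-line grid drawings with a constant number of
slopes, by~\cite{KPP13}. Theorem~\ref{thm:main} shows that the super-polynomial
area of that construction cannot be avoided. A small number of bends does not
help either.

\begin{corollary}
For all $C\ge1$ and $0<\eta\le1$ there is an $\varepsilon>0$ such that, for
large $n$, every planar grid drawing of $G_n$ with area at most $n^C$ and at
most $n^{1-\eta}$ bends in total uses at least $n^\varepsilon$ slopes.
\end{corollary}
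\begin{proof}
Delete one endpoint of every edge that has a bend. The indices of the remaining
vertices form at most $n^{1-\eta}+1$ intervals. For large $n$, the longest of
them contains a copy of $G_{n'}$ with $n'\ge n^\eta/4$, starting at an odd
index. This copy is drawn without bends in area at most
$n^C\le(n')^{2C/\eta}$, so Theorem~\ref{thm:main}(a) applies to it.
\end{proof}

%-----------------------------------------------------------------
\subsection{The Dependence on the Area}
%-----------------------------------------------------------------

The exponent $\varepsilon$ in Theorem~\ref{thm:main} tends to $0$ as $C$ grows.
For an argument of this kind that is unavoidable. Consider the 6-planar graph
$T_n$ on $v_1,\ldots,v_n$ in which $v_iv_l$ is an edge whenever
$1\le|i-l|\le3$. It contains all strip edges, and its triangles
$v_{3j-2}v_{3j-1}v_{3j}$ with $2\le j\le(n-1)/3$ form a tower. Hence the proofs
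of Lemma~\ref{lem:sequence} and Theorem~\ref{thm:main} apply to $T_n$ as well.
For these graphs we have an upper bound of the same form.

\begin{theorem}
For every fixed integer $d\ge1$, the graph $T_n$ has a planar straight-line grid
drawing with $O(n^{2/d})$ slopes and area $O(n^{d+1})$.
\end{theorem}
\begin{proof}
Let $m=\lceil n^{1/d}\rceil$ and $M_j=(4m)^j$. List the products
$\prod_{j=1}^d(M_j+i_j)$ with $0\le i_j<m$ in lexicographic order of
$(i_1,\ldots,i_d)$, and let $s_1,\ldots,s_n$ be the first $n$ of them. In one
step, some digit $i_j$ grows by one and all later digits drop from $m-1$ to $0$.
The former raises the logarithm of the product by at least
$1/(M_j+m)\ge 4/(5M_j)$. The latter lowers it by at most
$\sum_{l>j}m/M_l\le1/(3M_j)$. So the sequence increases. Each ratio
$s_{i+1}/s_i$ is determined by $j$ and $i_j$, so there are at most $dm$ ratios.
Moreover, $s_n=O(n^{(d+1)/2})$.

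Let $z_0=(1,0)$, $z_1=(0,1)$ and $z_2=(-1,-1)$, and place $v_i$ at
$s_i\,z_{i\bmod3}$. The triangle $v_{i+1}v_{i+2}v_{i+3}$ contains the origin in
its interior, and $v_i$ lies strictly between the origin and $v_{i+3}$. Hence
$v_i$ is interior to this triangle. Inserting the vertices in decreasing order
shows that the drawing is planar. The edges $v_iv_{i+3}$ use three slopes. The
slope of any other edge is determined by $i\bmod3$ and at most two consecutive
ratios.
\end{proof}

%=================================================================
\section{A Note on Bendless Drawings of 4-Planar Graphs}
\label{sec:4planar}
%=================================================================

The strip edges of $G_n$ already have degree four, which leaves no room for the
links. At degree four we therefore prove a weaker statement, in which the slopes
may not depend on $n$. It contrasts with the one-bend drawings of~\cite{BGKK15},
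which use four fixed slopes and cubic area.

\begin{theorem}
There is an infinite class of 4-planar graphs with the following property. If an
$n$-vertex graph of the class has a planar straight-line grid drawing in which
any two distinct slopes form an angle of at least $\theta$, then the area of the
drawing is $2^{\Omega(n\sin^2\theta)}$.
\end{theorem}
\begin{proof}
Take disjoint 6-cycles $C_0,\ldots,C_{t+1}$, where $C_j$ has vertices $c_{j,i}$
with $i\in\mathbb Z_6$. For $0\le j\le t$ and $i\in\{0,2,4\}$, add a vertex
adjacent to $c_{j,i}$, $c_{j,i+1}$, $c_{j+1,i+1}$ and $c_{j+1,i+2}$. Drawing the
cycles concentrically shows that the graph is planar. Its maximum degree is
four, it has $n=\Theta(t)$ vertices, and $C_1,\ldots,C_t$ is a tower. Every edge
of these $t$ cycles lies in a triangle, and removing the vertices of such a
triangle leaves the graph connected.

By Lemma~\ref{lem:nested}, at least $t/2$ consecutive cycles are nested. Let
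$C,C',C''$ be three consecutive ones among them, from the inside out, and let
$a<a'<a''$ be their areas. If $\ell$ is the length of a longest edge of $C'$,
then $a'\le(6\ell)^2/(4\pi)<3\ell^2$ by the isoperimetric inequality. The
triangle on this edge has area at least $\frac12\ell^2\sin^2\theta$, by the law
of sines. Its vertices lie inside $C''$ and outside $C$. Its interior contains
no vertex, since the rest of the graph is connected and includes $C''$. Hence
the triangle lies between $C$ and $C''$, and
$a''\ge a+\frac16a'\sin^2\theta\ge(1+\frac16\sin^2\theta)\,a$. The innermost
cycle has area at least $1/2$, and the bound follows.
\end{proof}

%=================================================================
\section{Drawings with One Bend Per Edge}
\label{sec:onebend}
%=================================================================

Let $G$ be a $\Delta$-planar graph with $n$ vertices. We extend it to a plane
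triangulation with $N=n+3$ vertices whose three outer vertices are new, and take
a canonical order $v_1,\ldots,v_N$. The added edges only guide the construction.
They are not drawn, so their effect on the degrees is irrelevant.

\paragraph{An ideal layout.}
Each vertex $v=v_i$ gets a \emph{center} $(x(v),y(v))$ with $y(v)=i$, and a
vertical \emph{mast} that grows upward from the center for as long as $v$ is on
the contour. We start with $x(v_1)<x(v_2)$ and keep $x$ increasing along the
contour. For $i\ge3$, let $u_1,\ldots,u_q$ be the earlier neighbors of $v$ from
left to right. We choose a previously unused value $x(v)$ between $x(u_{q-1})$
and $x(u_q)$. The \emph{hat} of $v$ is the horizontal segment from $x(u_1)$ to
$x(u_q)$ at height $i$. The masts of $u_2,\ldots,u_{q-1}$ end on this hat. At
the end, we replace the $x$-coordinates by their ranks $1,\ldots,N$. Different
hats are disjoint, and so are different masts. The hat of $v$ meets only its own
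mast and those of $u_1,\ldots,u_q$. An edge $uv$ with $y(u)<y(v)$ is routed from
the center of $u$ up its mast to the \emph{corner} $(x(u),y(v))$, and from there
along the hat to the center of $v$.

\paragraph{Separating the edges.}
We assign two numbers $a(e),b(e)\in\{0,\ldots,\Delta-1\}$ to each edge $e$ of
$G$.
\begin{itemize}
\item At a vertex $v$, the edges of $G$ that lead to $u_1,\ldots,u_{q-1}$ get
$a=0,1,2,\ldots$ from left to right. The edge to $u_q$, if it is in $G$, gets
$a=0$.
\item At a vertex $u$, the edges of $G$ that lead to later vertices $v$ get
$b=0,1,2,\ldots$ in the following order: first those with $x(v)<x(u)$, by
increasing $y(v)$, and then those with $x(v)>x(u)$, by decreasing $y(v)$.
\end{itemize}
If $a(uv)>0$, then the mast of $u$ ends on the hat of $v$. So each vertex $u$
has at most one edge with $a>0$ to a later vertex.

Let $V=100\Delta N$, let $K$ be a prime with $2\Delta NV\le K\le4\Delta NV$, and
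let $U=8K$. We scale the ideal layout by $U$ horizontally and by $V$ vertically.
Vertex $u$ is placed at $p_u=(Ux(u)+\xi_u,\,Vy(u))$, where the integer
$\xi_u\in[0,K)$ is chosen below. An edge $e=uv$ with $y(u)<y(v)$ consists of a
\emph{steep} segment at $u$, on the line with direction $(b(e),1)$, and a
\emph{flat} segment at $v$, on the line with direction $(K,a(e))$.

\begin{theorem}\label{thm:onebend}
Every $n$-vertex $\Delta$-planar graph has a planar drawing with one bend per
edge and at most $2\Delta$ slopes on an $O(\Delta^2n^3)\times O(\Delta n^2)$
integer grid.
\end{theorem}
\begin{proof}
The construction uses $\Delta$ steep and $\Delta$ flat slopes. Consider an edge
$e=uv$ as above, and write $a=a(e)$, $b=b(e)$ and $p_v-p_u=(X,Y)$. Its bend is
\[
p_u+\lambda\,(b,1),\qquad\text{where}\qquad
\lambda=\frac{KY-aX}{K-ab}=Y+\frac{a(bY-X)}{K-ab}.
\]
If $a=0$, then $\lambda=Y$ is an integer. Otherwise, $\lambda$ is an integer
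provided that $aX\equiv KY\pmod{K-ab}$. Since $K>\Delta$ is prime, $a$ is
invertible modulo $K-ab$. So for any $\xi_v$ some $\xi_u\in[0,K)$ satisfies the
congruence. Each vertex $u$ has at most one such condition, and it involves a
later vertex. Choosing the offsets in reverse canonical order therefore puts all
bends on the grid.

We have $ab\le K/2$, $bY\le\Delta NV\le K/2$ and $|X|\le NU=8NK$. Hence
$|\lambda-Y|\le17\Delta N<V/4$ and $0\le\xi_u+b\lambda\le2K=U/4$. Thus every
vertex and every bend is within $U/4$ horizontally and $V/4$ vertically of its
center or corner. This gives the bound on the grid. It also shows that two
segments can meet only if their ideal counterparts do.

It remains to check these pairs. Two segments that start at the same vertex have
different directions, so they meet only there. Every other pair, apart from the
two segments of one edge, consists of the steep segment of an edge $e$ at a
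vertex $u$ and the flat segment of an edge $f\ne e$ at a vertex $v\ne u$, where
the mast of $u$ touches the hat of $v$. Let $u_1,\ldots,u_q$ be the earlier
neighbors of $v$.

Suppose that $u\in\{u_1,u_q\}$. The ideal segment of $f$ reaches an end of the
hat, so $f=uv$, and $e$ leads to a vertex above $v$. If $x(v)<x(u)$, then
$b(e)>b(f)$. The steep segment of $e$ then runs to the right of the steep line
of $f$, whereas the flat segment of $f$ leaves this line to the left. If
$x(v)>x(u)$, then $b(e)<b(f)$, and the same holds with left and right exchanged.

Suppose that $u=u_l$ with $1<l<q$. The ideal segment of $e$ reaches the top of
the mast, so $e=uv$, and $f$ leads to a vertex to the left of $u$. Then
$a(f)<a(e)$. To the left of $v$, the flat segment of $f$ runs above the flat
line of $e$, whereas the steep segment of $e$ ends on this line from below.

In both cases the two segments are disjoint, so the drawing is planar.
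\end{proof}

%=================================================================
\section{Conclusions}
\label{sec:conclusions}
%=================================================================

We proved that the number of slopes of a planar straight-line drawing on a grid
of polynomial area cannot be bounded in terms of the maximum degree. It grows
polynomially with the number of vertices already for 5-planar graphs, while one
bend per edge brings it down to $2\Delta$. Several questions remain open:

\begin{itemize}
\item Do 4-planar graphs have bendless drawings of polynomial area with a
bounded number of slopes, if the slopes may depend on $n$?
\item Given $\varepsilon>0$ and $\Delta$, does every $\Delta$-planar graph have
a bendless drawing of polynomial area with $O(n^\varepsilon)$ slopes?
\item Can the exponent $2^{-O(C)}$ in Theorem~\ref{thm:main} be raised to
$\Omega(1/C)$?
\item Do $\Delta-1$ slopes suffice for one-bend drawings of polynomial area? In
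particular, do the four octilinear slopes suffice for 5-planar
graphs~\cite{BGKK15}?
\end{itemize}

\end{document}
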